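\documentclass{amsart}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PSL}{PSL}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathrm{S}^1}
\newcommand{\tG}{\widetilde{\Gamma}}

\begin{document}

\title[A short proof of Matsuda's theorem]
{A short proof of Matsuda's theorem on groups of real analytic
circle diffeomorphisms with finitely many rotation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Y. Matsuda proved that a $C^1$-nondiscrete group of orientation-preserving
real analytic circle diffeomorphisms has a finite orbit
if its elements have only finitely many rotation numbers.
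We give a short proof which assumes nothing beyond calculus
and the first properties of the rotation number.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e's rotation number $\rho\colon\Homeo_+(\Sone)\to\R/\Z$
detects the finite orbits of a single homeomorphism of the circle:
there is one exactly when the rotation number is rational.
For a group $\Gamma$ of homeomorphisms only one implication survives.
A finite orbit forces the set $\rho(\Gamma)$ to be finite,
but $\PSL(2,\Z)$ has just four rotation numbers
and acts on the projective line without finite orbits.

By a theorem of T. J{\o}rgensen \cite{Jo},
all such examples inside $\PSL(2,\R)$ are discrete.
Y. Matsuda extended this to the group $\Diff^{\omega}_+(\Sone)$
of orientation-preserving real analytic diffeomorphisms
(Theorem 1.2 of \cite{Mat}).
Our purpose is to give a simpler proof of his result.

\begin{theo}[Matsuda]\label{main}
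Suppose that $\Gamma\subset\Diff^{\omega}_+(\Sone)$ is a subgroup
which is not discrete in the $C^1$-topology.
Then $\rho(\Gamma)$ is finite if and only if $\Gamma$ has a finite orbit.
\end{theo}

Matsuda first sets aside the groups with an invariant probability measure.
For the others, he obtains minimality from a theorem of G. Hector,
and a hyperbolic fixed point from theorems of O. H\"older and E. Ghys.
He then finds a local flow in the closure of the group,
in several cases which rely on work of G. Szekeres, I. Nakai \cite{Nak}
and J. Rebelo \cite{Re}.
Finally he compares this flow with a contracting element,
supplied by the description of minimal actions
due to G. Margulis \cite{Mar} and E. Ghys \cite{Gh}.

The simplest earlier route that we know
is this proof with the flow constructed as by
B. Deroin, V. Kleptsyn and A. Navas
(Proposition 2.8 of \cite{DKN} and the remark after it).
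It still treats invariant measures separately,
and it still rests on a theorem of Sacksteder type,
on Nakai's theorem and on the Margulis--Ghys theorem.
Among related results, \cite{AB} proves a partial converse of
Matsuda's results for virtually free groups,
and \cite{BCT} classifies the nonelementary $C^0$-nondiscrete groups
under a uniform bound on the number of fixed points,
a bound which Theorem \ref{main} does not assume.

We keep Matsuda's plan of comparing a local flow with a contracting element,
but use none of the theorems just listed.
Three observations make this possible.
First, what is needed from the Margulis--Ghys theory
follows in a few lines from one monotone function,
with no assumption of minimality and none on invariant measures
(Lemma \ref{contract}).
Second, when $\rho(\Gamma)$ is finite the elements near the identity
have fixed points, and one nontrivial such element is enough
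to produce a hyperbolic fixed point (Lemma \ref{hyp}).
Third, the case which called for the theorems of Szekeres and Nakai
disappears when the hyperbolic fixed point is replaced by
another point of its orbit (Step 1 of Proposition \ref{transl}).

Section 2 contains the topological lemmas.
In Section 3 we find local translations in the closure of the group,
and in Section 4 we deduce Theorem \ref{main}.

\section{Lemmas on groups of homeomorphisms of the circle}

Let $\Sone=\R/\Z$.
For a subgroup $\Gamma$ of $\Homeo_+(\Sone)$,
we write $\tG$ for the group of all lifts of its elements to $\R$.
These lifts are increasing and commute with $x\mapsto x+1$.
The translation number of a lift $F$ is
\[
\tau(F)=\lim_{k\to\infty}\frac{F^k(x)-x}{k},
\]
which is independent of $x$.
Its class modulo $\Z$ is the rotation number
of the homeomorphism covered by $F$,
and is invariant under conjugation in $\Homeo_+(\Sone)$.
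Recall that $\tau(F)=0$ if and only if $F$ has a fixed point
(see Section 5 of \cite{Gh} for these facts).

The first two lemmas are classical. We include their proofs for completeness.

\begin{lemm}\label{slow}
Let $F_n$ be lifts of elements of $\Homeo_+(\Sone)$
which converge uniformly, on a neighborhood of a point $x_0$,
to a map fixing $x_0$.
Then $\tau(F_n)\to0$.
\end{lemm}

\begin{proof}
The limit map is continuous, so $y_n\to x_0$ implies $F_n(y_n)\to x_0$.
By induction, $F_n^k(x_0)\to x_0$ for each fixed $k\ge1$.
For large $n$ we thus have $|F_n^k(x_0)-x_0|\le1$.
Monotonicity then gives $|F_n^{jk}(x_0)-x_0|\le j$ for all $j\ge1$,
so $|\tau(F_n)|\le1/k$.
\end{proof}

\begin{lemm}\label{minimal}
If a subgroup $\Gamma$ of $\Homeo_+(\Sone)$ has no finite orbit,
then there is a nonempty closed invariant set $K\subset\Sone$
each point of which is an accumulation point of every orbit.
\end{lemm}

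\begin{proof}
Let $K$ be minimal among the nonempty closed invariant sets.
The accumulation points of an orbit $\Gamma x$
form a nonempty closed invariant set,
so it is enough to show that this set meets $K$.
This is clear if $x\in K$.
Otherwise $x$ lies in a component $I$ of $\Sone\setminus K$.
The endpoints of $I$ have infinite orbits,
so $I$ has infinitely many distinct, hence disjoint, images $g_n(I)$.
Their lengths tend to zero,
and therefore the distinct points $g_n(x)$ accumulate on $K$.
\end{proof}

The next lemma provides the contracting element.
The function $\theta$ in its proof is a variant
of the one used by Margulis and Ghys (see pages 361--363 of \cite{Gh}),
but we do not need it to be continuous, injective or periodic.

\begin{lemm}\label{contract}
Let $\Gamma$ be a subgroup of $\Homeo_+(\Sone)$,
and let $a<b$ be real numbers such that every $\tG$-orbit meets $]a,b[$.
Then there are $c\ge b$ and $h\in\tG$ with the following properties:
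\begin{enumerate}
\item Every element of $\tG$ which has a fixed point has one in $[a,c]$.
\item $h([b,c])\subset[a,b]$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $x\in\R$ put
\[
\theta(x)=\sup\{g(b)\mid g\in\tG,\ g(a)\le x\}.
\]
The intervals $]g(a),g(b)[$ cover $\R$, so $\theta(x)>x$.
Also $\theta(x)\le x+N$ for any integer $N\ge b-a$.
By its definition, $\theta$ is nondecreasing
and commutes with every element of $\tG$.
Let $c=\theta(a)$. Taking $g=\id$ shows that $c\ge b$.

If $F\in\tG$ has a fixed point,
then the closed $\Z$-invariant set $\Fix(F)$
has a largest point $x$ in $]-\infty,a]$.
The point $\theta(x)>x$ is also fixed by $F$,
so $a<\theta(x)\le\theta(a)=c$. This proves (1).

If $\theta(b)=\theta(a)$, then $\theta$ is constant on $]a,b[$,
and hence on each interval $]g(a),g(b)[$.
It is then locally constant, hence constant,
which contradicts $\theta(x)>x$.
So $\theta(b)>c$, that is,
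some $g\in\tG$ satisfies $g(a)\le b$ and $g(b)>c$.
The element $h=g^{-1}$ satisfies (2).
\end{proof}

\section{Nondiscrete subgroups and associated local translations}

Throughout this section $\Gamma$ is a subgroup of $\Diff^{\omega}_+(\Sone)$
without finite orbits, and $K$ is the set given by Lemma \ref{minimal}.
By analyticity, each element of $\Gamma\setminus\{\id\}$
has finitely many fixed points.

We start with an easy relative of Sacksteder's theorem \cite{Sa}.
Its proof uses Denjoy's distortion estimate for a single diffeomorphism.

\begin{lemm}\label{hyp}
If some $g\in\Gamma\setminus\{\id\}$ has a fixed point,
then there are $f\in\Gamma$ and $p\in K$ with $f(p)=p$ and $f'(p)<1$.
\end{lemm}

\begin{proof}
Every forward orbit of $g$ converges to a fixed point,
so $K$ contains a fixed point $z$ of $g$.
Since $\Fix(g)$ is finite and $\Gamma z$ accumulates at $z$,
there is $\gamma\in\Gamma$ such that $y=\gamma(z)$ lies in
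a component $I$ of $\Sone\setminus\Fix(g)$ with endpoint $z$.
After possibly inverting $g$, we have $g^m(y)\to z$ as $m\to\infty$.

Let $V\subset I$ be a compact interval centered at $y$
and disjoint from $g(V)$.
The intervals $g^m(V)$, $m\ge0$, are pairwise disjoint and converge to $z$.
With $C=\max|g''/g'|$, the chain rule shows that
$\log(g^m)'$ varies on $V$ by at most $C\sum_{j<m}|g^j(V)|\le C$.
Hence
\[
\max_V\,(g^m)'\le e^C\,\frac{|g^m(V)|}{|V|}\longrightarrow0 .
\]
For large $m$, the element $f=\gamma g^m$ therefore maps $V$ into itself
with derivative at most $1/2$.
Its fixed point $p=\lim_k f^k(y)$ belongs to $K$, because $y$ does.
\end{proof}

Fix such $f$ and $p$, and put $\lambda=f'(p)\in\,]0,1[$.
Since $p$ attracts from both sides, $f$ has other fixed points.
Let $B$ be the open arc around $p$ bounded by
the nearest one on each side (the two may coincide).
Then $f(B)=B$, and $f^m\to p$ exponentially fast,
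uniformly on compact subsets of $B$.
We need only the following weak form of Koenigs' linearization theorem,
whose usual proof we recall.

\begin{lemm}\label{linear}
There is an orientation-preserving $C^1$-diffeomorphism
$\varphi\colon B\to\R$ with $\varphi(p)=0$ and
$\varphi\circ f=\lambda\varphi$.
\end{lemm}

\begin{proof}
Parametrize $B$ by arc length, with $p=0$.
As $\log f'$ is Lipschitz, the products
$\lambda^{-m}(f^m)'=\prod_{j<m}(f'\circ f^j)/\lambda$
converge locally uniformly on $B$ to a positive continuous function.
So $\varphi=\lim\lambda^{-m}f^m$ exists, is of class $C^1$,
and satisfies $\varphi'>0$ and $\varphi\circ f=\lambda\varphi$.
Its image is an open interval containing $0$
and invariant under multiplication by $\lambda^{-1}$, hence is $\R$.
\end{proof}

We identify $B$ with $\R$ by means of $\varphi$, so that $f(x)=\lambda x$.
Step 2 of the following proof is Rebelo's rescaling argument \cite{Re},
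in the form sketched after Proposition 2.8 of \cite{DKN}.
Step 1 shows that this argument always applies.

\begin{prop}\label{transl}
If $\Gamma$ is not discrete in the $C^1$-topology,
then every translation $x\mapsto x+t$ of $B=\R$
is a limit of elements of $\Gamma$, uniformly on compact subsets of $B$.
\end{prop}

\begin{proof}
For $g\in\Gamma$ and $m\ge0$ we have
\begin{equation}\label{rescale}
(f^{-m}gf^m)(x)=\lambda^{-m}g(\lambda^mx),\qquad
(f^{-m}gf^m)'(x)=g'(\lambda^mx),
\end{equation}
provided that $g(\lambda^mx)\in B$.

\medskip\noindent
Step 1. \emph{There are $u_n\in\Gamma$ with $u_n(0)\ne0$
which converge to the identity in the $C^1$-topology
on a neighborhood of $0$.}

By nondiscreteness, there are $g_n\in\Gamma\setminus\{\id\}$
which map $[-1,1]$ into $B$
and converge to the identity in the $C^1$-topology on $[-1,1]$.
If infinitely many of them move $0$, we are done.
So assume that all of them fix $0$.
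Since $p\in K$, there is $\gamma\in\Gamma$
such that $q=\gamma(0)$ satisfies $0<|q|<1$.
Since $\Fix(g_n)$ is finite,
$g_n$ moves $\lambda^{m_n}q$ for some $m_n\ge0$.
Then $v_n=f^{-m_n}g_nf^{m_n}$ moves $q$.
By \eqref{rescale}, $v_n(0)=0$ and $v_n'\to1$ uniformly on $[-1,1]$,
so $v_n\to\id$ in the $C^1$-topology on this neighborhood of $q$.
Take $u_n=\gamma^{-1}v_n\gamma$.

\medskip\noindent
Step 2. \emph{Passage to translations.}

Choose integers $k_n$ with $\lambda\le\lambda^{-k_n}|u_n(0)|\le1$.
Then $k_n\to\infty$, and along a subsequence
$\lambda^{-k_n}u_n(0)$ tends to some $s\ne0$.
By \eqref{rescale}, the elements $w_n=f^{-k_n}u_nf^{k_n}$ satisfy
$w_n(0)\to s$ and $w_n'\to1$ uniformly on compact sets.
Thus they converge to the translation by $s$.

Let $A$ be the set of those $t$ for which the conclusion holds.
It is a subgroup of $\R$,
as we see by composing and inverting approximating sequences,
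and it is closed by a diagonal argument.
Conjugation by $f$ gives $\lambda A\subset A$.
So $A$ contains the arbitrarily small nonzero numbers $\lambda^ks$,
and hence $A=\R$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to turn local translations into small nonzero rotation numbers.
As in Section 4 of \cite{Mat}, we push the graph of a flow map
just beyond its last contact with the graph of a contracting element.

\begin{prop}\label{criterion}
Let $\Gamma$ be a subgroup of $\Homeo_+(\Sone)$ and let $\varepsilon>0$.
Assume that every $\tG$-orbit meets $]-\varepsilon,\varepsilon[$,
and that for $|t|\le3\varepsilon$ the map $x\mapsto x+t$ is
a uniform limit on $J=[-4\varepsilon,4\varepsilon]$ of elements of $\tG$.
Then $\rho(\Gamma)$ is infinite.
\end{prop}

\begin{proof}
Let $c$ and $h$ be given by Lemma \ref{contract}
for $[a,b]=[-\varepsilon,\varepsilon]$.
Let $t$ be the maximum of $h(x)-x$ on $[-\varepsilon,c]$,
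and let $x_0$ be a point where it is attained.
Since $h(\varepsilon)\ge-\varepsilon$
and $h\le\varepsilon$ on $[-\varepsilon,c]$, we have
\[
-2\varepsilon\le t\le2\varepsilon,\qquad
-\varepsilon\le x_0=h(x_0)-t\le3\varepsilon .
\]
In particular $x_0$ is an interior point of $J$.
For $n\ge1/\varepsilon$, we approximate the translation by $t+1/n$
and obtain $g_n\in\tG$ with
\[
x+t<g_n(x)<x+t+2/n\qquad\text{for all }x\in J .
\]

We claim that $g_n(x)>h(x)$ for all $x\in[-\varepsilon,c]$.
If $x\le4\varepsilon$, then $g_n(x)>x+t\ge h(x)$.
If $x>4\varepsilon$, then
$g_n(x)>g_n(4\varepsilon)>2\varepsilon>h(x)$.

Thus $F_n=h^{-1}g_n$ has no fixed point in $[-\varepsilon,c]$.
By Lemma \ref{contract} it has none at all, so $\tau(F_n)\ne0$.
On the other hand, $F_n$ converges uniformly on $J$
to the map $x\mapsto h^{-1}(x+t)$, which fixes $x_0$.
By Lemma \ref{slow}, $\tau(F_n)\to0$.
Hence the numbers $\tau(F_n)$ take infinitely many values modulo $\Z$.
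\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Gamma$ has an orbit with $N$ points,
then $g^{N!}$ has a fixed point for every $g\in\Gamma$.
So $N!\,\rho(g)=0$, and $\rho(\Gamma)$ is finite.

Conversely, suppose that $\rho(\Gamma)$ is finite
and that $\Gamma$ has no finite orbit.
Take $g_n\in\Gamma\setminus\{\id\}$ converging to the identity.
By Lemma \ref{slow}, $\rho(g_n)\to0$.
For large $n$ we thus have $\rho(g_n)=0$, so $g_n$ has a fixed point.
Lemmas \ref{hyp} and \ref{linear} now provide $p\in K$ and
a coordinate $\varphi$ around $p$ for which Proposition \ref{transl} holds.

Let $\psi\in\Homeo_+(\Sone)$ agree with $\varphi$ modulo $\Z$
on the arc $\varphi^{-1}([-\frac13,\frac13])$.
By Lemma \ref{minimal}, every orbit of $\psi\Gamma\psi^{-1}$
accumulates at $\psi(p)=0$.
Together with Proposition \ref{transl}, this shows that
$\psi\Gamma\psi^{-1}$ satisfies the hypotheses of
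Proposition \ref{criterion} as soon as $7\varepsilon<\frac13$.
So $\rho(\Gamma)=\rho(\psi\Gamma\psi^{-1})$ is infinite, a contradiction.
\end{proof}

\begin{rema}
Analyticity served only to make fixed point sets finite.
The same proof gives Theorem \ref{main} for every group of
orientation-preserving $C^2$-diffeomorphisms
whose nontrivial elements each have finitely many fixed points.
The $C^\infty$ example in Remark 4.4 of \cite{Mat}
shows that this last hypothesis cannot be omitted.
\end{rema}

\begin{rema}
For a group without finite orbits, the proof also shows that
$\rho(\Gamma)$ is infinite when nontrivial elements converge to the identity
in the $C^1$-topology merely on an open interval $U$ meeting $K$.
Indeed, Lemma \ref{slow} is local.
Moreover the orbit of $p$ meets $U$,
so after conjugating the sequence and multiplying $\varphi$ by a constant
we have the convergence on $[-1,1]$ used in Proposition \ref{transl}.
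Proposition 4.1 of \cite{Mat} also allows intervals disjoint from $K$,
by means of Hector's theorem.
That case plays no part in Theorem \ref{main}, and we do not treat it.
\end{rema}

\end{document}
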